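\documentclass[12pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Trivial Symplectic Monodromy]{Calabi-Yau Degenerations with Trivial Symplectic Monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Statement}

All varieties are defined over $\mathbb{C}$. By a {\it Calabi-Yau $n$-fold} we
mean a simply connected projective manifold with trivial canonical bundle and
$h^{p,0}=0$ for $0<p<n$. Let $\mathscr{X}^\times\to\Delta^\times$ be a smooth
polarized family over the punctured disk. Parallel transport around the puncture
defines its {\it symplectic monodromy}, an element of
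$\pi_0\,{\rm Symp}(\mathscr{X}_s,\omega)$. The problem studied here is whether
this invariant gives a criterion for good reduction:
\begin{quote}
{\it If a family of Calabi-Yau manifolds has trivial symplectic monodromy, does it
acquire a smooth central fiber after a finite base change?}
\end{quote}

For abelian varieties, K3 surfaces \cite{kulikov} and, up to birational
modifications, hyperk\"ahler manifolds \cite{klsv}, the monodromy on cohomology is
already enough. In general neither this monodromy nor the $C^\infty$ monodromy
suffices. This is known from the work of Friedman \cite{friedman}, Morgan
\cite{morgan}, Voisin \cite{voisin}, Wang \cite{wang1}, \cite[\S6]{wang2} and
Cynk-van Straten \cite{cvs}. Singular fibers that are invisible to homology are
constructed in \cite{cksw}.

The symplectic monodromy is a much finer invariant (see \cite{smith},
\cite{ksw}). The examples of Voisin and Wang come from nodes and from $A_2$
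points, and for both Seidel \cite{seidel} showed that the monodromy of the Milnor
fiber has infinite order symplectically. By McLean \cite{mclean}, the Floer
cohomology of its iterates even determines the multiplicity of any isolated
hypersurface singularity. This makes the question above the natural remaining
form of the monodromy criterion, although we do not know of a place where it is
printed as a conjecture. We show that the answer is negative in every dimension
$n\ge 4$.

We use a weak notion of filling. A {\it smooth filling} of
$\mathscr{X}^\times\to\Delta^\times$ is a proper holomorphic submersion
$\mathscr{Y}\to\Delta$, over a possibly smaller disk, such that $\mathscr{Y}_0$ is
K\"ahler and $\mathscr{Y}_s\cong\mathscr{X}_s$ for each $s\ne0$. The isomorphisms
need not preserve polarizations or depend continuously on $s$.

\begin{theorem}\label{main}
For every $n\ge4$ there is a flat projective family $\mathscr{X}\to\Delta$, whose
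fibers over $\Delta^\times$ are Calabi-Yau $n$-folds, such that
\begin{itemize}
\item[(1)] the symplectic monodromy is trivial for every K\"ahler class;
\item[(2)] no finite base change of $\mathscr{X}^\times\to\Delta^\times$ has a
smooth filling.
\end{itemize}
\end{theorem}

In fact the loop around the puncture is contractible in the moduli space of smooth
polarized manifolds. So no further refinement of the monodromy can repair the
criterion. The reason is a failure of {\it purity}. Over a smooth base, polarized
abelian schemes and smooth families of curves of genus $\ge2$ extend across
subsets of codimension two, by theorems of Grothendieck \cite{grothendieck} and
Moret-Bailly \cite{mb}. Calabi-Yau families need not.

\begin{theorem}\label{purity}
For every $n\ge4$ there are a ball $0\in B\subset\mathbb{C}^k$, $k\ge2$, and a flat
projective family $\mathscr{X}\to B$ such that
\begin{itemize}
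\item[(1)] $\mathscr{X}_t$ is a Calabi-Yau $n$-fold for every $t\ne0$;
\item[(2)] $\mathscr{X}_0$ is singular, with Gorenstein terminal singularities;
\item[(3)] for every non-constant holomorphic germ $\gamma:(\Delta,0)\to(B,0)$, the
family $\{\mathscr{X}_{\gamma(s)}\}_{s\ne0}$ has no smooth filling.
\end{itemize}
\end{theorem}

One might still hope to detect a degeneration by its vanishing cycles. For nodal
degenerations these are special Lagrangian spheres whose volume tends to zero
\cite{hs} (compare the discussion of ends of moduli spaces in
\cite[\S3.1]{smith}). In our families such cycles can be absent. For $n=4,5$ the
fibers have $b_2=1$, and we give them the Ricci flat metrics in the class of a
fixed polarization.

\begin{theorem}\label{gap}
For $n=4,5$ the family in Theorem \ref{main} can be chosen with the following
further property. There is $\varepsilon>0$ such that, for all small $s\ne0$, every
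non-zero special Lagrangian integral cycle in $\mathscr{X}_s$, of any phase, has
volume at least $\varepsilon$.
\end{theorem}

The singularities are cones over linear sections of the Grassmannian
${\rm Gr}(2,5)$, and they are smoothed by sweeping out the cone as in Pinkham
\cite{pinkham}. The point is the classical fact that the dual variety of
${\rm Gr}(2,5)$ has codimension three (see \cite{ein}). That manifolds with small
dual variety have special symplectic properties was observed by Biran-Cieliebak
\cite{bc} and Biran-Jerby \cite{bj}. We describe the local model in \S2 and the
compact families in \S3 and \S4. Theorems \ref{main} and \ref{purity} are proved
in \S5, and Theorem \ref{gap} in \S6. In \S7 we comment on the scope of the
examples.

\section{The Local Model}

Let $V=\mathbb{C}^5$, let $G={\rm Gr}(2,V)\subset\mathbb{P}^9$ be the Pl\"ucker
embedding and let $\widehat G\subset\Lambda^2V$ be the affine cone over $G$. Recall
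that $\dim G=6$, that $K_G=\mathscr{O}(-5)$, and that $\widehat G$ is Gorenstein and
is cut out by quadrics.

A linear function on $\Lambda^2V$ is a skew form on $V$. The forms of rank two make
up a subvariety of codimension three in $\mathbb{P}(\Lambda^2V^*)$, so a general
plane misses them. We fix linearly independent forms $\eta_1,\eta_2,\eta_3$ all of
whose non-zero linear combinations have rank four. For $k\le 3$ put
$$
\eta=(\eta_1,\ldots,\eta_k):\widehat G\to\mathbb{C}^k.
$$

\begin{lemma}\label{submersion}
The map $\eta$ is a submersion on $\widehat G\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $x=a\wedge b\ne0$ and $U=\langle a,b\rangle$. The tangent space of $\widehat G$ at
$x$ is $U\wedge V$. If $d\eta_x$ is not surjective, some non-zero combination of the
$\eta_i$ vanishes on $U\wedge V$. Then $U$ lies in the kernel of this form, so its
rank is less than four. This contradicts the choice of the $\eta_i$.
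\end{proof}

The lemma applies equally to any $j\le3$ independent combinations of
$\eta_1,\eta_2,\eta_3$. So these cut out a smooth subvariety of codimension $j$ in
$G$. We write $G_j$ for any such subvariety.

From now on $k\in\{2,3\}$. Let $F=G\cap\{\eta=0\}$ and $W_t=\eta^{-1}(t)$.

\begin{proposition}\label{local}
The map $\eta$ is flat of relative dimension $7-k$, and $W_t$ is smooth for all
$t\ne0$. The origin is the only singular point of $W_0$. It is a Gorenstein
terminal singularity.
\end{proposition}

\begin{proof}
By Lemma \ref{submersion} the fibers have dimension $7-k$ and are smooth away from
the origin. As $\widehat G$ is Gorenstein, $\eta$ is flat with Gorenstein fibers. In
particular $W_0$ is normal. Its Zariski tangent space at the origin is the kernel
of $\eta$ on $\Lambda^2V$, of dimension $10-k$, so the origin is singular. Finally
$W_0$ is the cone over $F$, and $K_F=\mathscr{O}(k-5)$. Blowing up the vertex
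therefore gives a resolution with one exceptional divisor, of discrepancy
$4-k>0$.
\end{proof}

\section{The Case of Dimensions Four and Five}

We first list the properties that we need from a compact family. Write
$B^\times=B\setminus\{0\}$.

\begin{defn}\label{adm}
A flat projective family $\mathscr{X}\to B$ over a ball of dimension at least two is
called admissible if the following hold.
\begin{itemize}
\item[(a)] The fibers over $B^\times$ are Calabi-Yau manifolds.
\item[(b)] $\mathscr{X}_0$ is irreducible and singular, with Gorenstein terminal
singularities and trivial canonical bundle.
\item[(c)] There are line bundles $H_1,\ldots,H_\rho$ on $\mathscr{X}$ such that
every combination of them with positive integer coefficients is ample on all
fibers, and for $t\ne0$ every K\"ahler class on $\mathscr{X}_t$ is a combination of
the $c_1(H_i)$ with positive real coefficients. For $t\neq 0$ these classes form a
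basis of $H^2(\mathscr{X}_t,\mathbb{Q})$.
\end{itemize}
\end{defn}

Let $n\in\{4,5\}$ and $k=7-n$. Let $P\subset\mathbb{P}(\Lambda^2V\oplus\mathbb{C})$
be the projective cone over $G$, with coordinates $[x:v]$ and vertex $o=[0:1]$. It
is Gorenstein with $K_P=\mathscr{O}(-6)$. Set
$$
\mathscr{P}=\{\,([x:v],t)\in P\times\mathbb{C}^k \mid \eta(x)=v\,t\,\}.
$$
On the open set $v\ne0$ the projection $\mathscr{P}\to\mathbb{C}^k$ is the map
$\eta:\widehat G\to\mathbb{C}^k$. In each fiber the Cartier divisor $v=0$ is the
smooth variety $F$, so the fiber is smooth along it. Thus $\mathscr{P}$ is flat over
$\mathbb{C}^k$, the fiber $\mathscr{P}_t$ is smooth for $t\ne0$, and $o$ is the only
singular point of $\mathscr{P}_0$. By adjunction
$$
K_{\mathscr{P}/\mathbb{C}^k}=\mathscr{O}(1-n).
$$
For $t\ne0$, forgetting $v$ identifies $\mathscr{P}_t$ with the linear section
$G_{k-1}=\{\eta(x)\in\mathbb{C}t\}$. By the Lefschetz theorem it is simply connected
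with $b_2=1$.

Choose a general form $f(x,v)$ of degree $2n-2$, and let
$\mathscr{D}=\{f=0\}\subset\mathscr{P}$. Then $f(o)\ne0$ and $\mathscr{D}_0$ is
smooth. Hence $\mathscr{D}$ is smooth over a small ball $0\in B\subset\mathbb{C}^k$.
We restrict everything to $B$ and let $\mathscr{X}\to\mathscr{P}$ be the double cover
$w^2=f$.

\begin{proposition}\label{low}
The family $\mathscr{X}\to B$ is admissible and $K_{\mathscr{X}/B}$ is trivial. The
fiber $\mathscr{X}_0$ has two singular points, and at each of them the family is
analytically isomorphic to the germ $\eta:(\widehat G,0)\to(\mathbb{C}^k,0)$.
\end{proposition}

\begin{proof}
The Hurwitz formula shows that $K_{\mathscr{X}/B}$ is trivial. The branch divisor of
each fiber is smooth and non-empty, and the cover is \'etale over $o$. Together with
Proposition \ref{local}, this gives the local description, condition (b), and the
smoothness of $\mathscr{X}_t$ for $t\ne0$.

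Let $t\ne0$. Since $\mathscr{P}_t$ is a Fano manifold,
$$
H^p(\mathscr{X}_t,\mathscr{O})=H^p(\mathscr{P}_t,\mathscr{O})\oplus
H^p(\mathscr{P}_t,K_{\mathscr{P}_t})=0\qquad\text{for }0<p<n.
$$
The manifold $\mathscr{D}_t$ has dimension $n-1\ge3$. It is an ample divisor in
$\mathscr{P}_t$ and, as the ramification divisor, also in $\mathscr{X}_t$. By the
Lefschetz theorem these three manifolds have the same $\pi_1$ and the same $b_2$.
This proves (a). It also proves (c), with $\rho=1$ and $H_1$ the pull-back $H$ of
$\mathscr{O}(1)$.
\end{proof}

\section{The Case of Higher Dimensions}

For $n\ge6$ we apply the Borcea-Voisin construction, in the form given by Cynk and
Hulek \cite{ch}. In this section we write $\mathscr{Z}\to\mathscr{P}\to B$ for the
family of fourfolds of \S3. So $k=3$ and $f$ has degree six.

Let $r=n-4\ge2$ and let $Z'\to\mathbb{P}^r$ be the double cover branched along a
smooth hypersurface $D'=\{f'=0\}$ of degree $2r+2$. This is a Calabi-Yau $r$-fold.
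The product $\iota$ of the two covering involutions acts on $\mathscr{Z}\times Z'$.
Its fixed locus is a copy of $\mathscr{D}\times D'$. It has codimension two, it is
smooth over $B$ with connected fibers, and it misses the singular locus of
$\mathscr{Z}_0\times Z'$. Let $\widetilde{\mathscr{X}}$ be the blow-up of
$\mathscr{Z}\times Z'$ along the fixed locus, and put
$$
\mathscr{X}=\widetilde{\mathscr{X}}/\iota.
$$

\begin{proposition}\label{high}
The family $\mathscr{X}\to B$ is admissible.
\end{proposition}

\begin{proof}
On $\widetilde{\mathscr{X}}$ the fixed locus of $\iota$ is the exceptional divisor. So
$\mathscr{X}_t$ is smooth for $t\ne0$, while the singularities of $\mathscr{X}_0$ are
those of $W_0\times\mathbb{C}^r$. The volume forms of $\mathscr{Z}_t$ and $Z'$ are both
anti-invariant. Their product is invariant, and on the blow-up it vanishes only along
the exceptional divisor, to first order. It therefore descends to a generator of
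$K_{\mathscr{X}_t}$. This proves (b). For $t\ne0$ there are no invariant holomorphic
$p$-forms with $0<p<n$. Also $\mathscr{X}_t$ is simply connected, being the quotient
of a simply connected manifold by an involution with a fixed point. This proves (a).

For (c), let $\mathscr{Q}$ be the blow-up of $\mathscr{P}\times\mathbb{P}^r$ along
$\{f=f'=0\}$, with exceptional divisor $E$. The natural map
$\mathscr{X}\to\mathscr{Q}$ is finite of degree two. Indeed, if $w^2=f$ and
$w'^2=f'$, then in a chart of the blow-up it is given by
$(w^2,w'/w)\mapsto(f,f'/f)$. Let $H$ and $h$ be the hyperplane classes of
$\mathscr{P}$ and $\mathbb{P}^r$, and set
$$
M=6H+(2r+2)h-E.
$$
The bundles $H$, $h$ and $M$ are globally generated on each $\mathscr{Q}_t$. A curve on
which $H$ and $h$ have degree zero is a fiber of $E\to\mathscr{D}\times D'$, and $M$ is
positive on it. So every positive integer combination of $H,h,M$ is ample on
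$\mathscr{Q}_t$, and hence on $\mathscr{X}_t$, for all $t\in B$.

Now let $t\ne0$. The $\iota$-invariant part of $H^2(\widetilde{\mathscr{X}}_t,\mathbb{Q})$
has dimension $b_2(\mathscr{P}_t)+b_2(\mathbb{P}^r)+1=3$. So $H,h,M$ form a basis of
$H^2(\mathscr{X}_t,\mathbb{Q})$. Let $D_1\cong\mathscr{D}_t\times\mathbb{P}^r$ and
$D_2\cong\mathscr{P}_t\times D'$ be the proper transforms of $\{f=0\}$ and $\{f'=0\}$
in $\mathscr{Q}_t$. They are disjoint, and
$$
M\sim 6H+D_2\sim(2r+2)h+D_1.
$$
We obtain the following intersection numbers.
$$
\begin{array}{l|ccc}
 & H & h & M\\ \hline
\text{a curve in }\mathscr{P}_t\times\{{\rm pt}\}\subset D_2 & >0 & 0 & 0\\
\text{a line in }\{{\rm pt}\}\times\mathbb{P}^r\subset D_1 & 0 & 1 & 0\\
\text{a fiber of }E\to\mathscr{D}\times D' & 0 & 0 & 1
\end{array}
$$
A K\"ahler class on $\mathscr{X}_t$ is positive on the preimages of these curves. So
its three coefficients are positive.
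\end{proof}

\section{Monodromy and Smooth Fillings}

Let $\mathscr{X}\to B$ be admissible and let $\gamma:(\Delta,0)\to(B,0)$ be a
non-constant holomorphic germ. We shrink $\Delta$ so that $\gamma^{-1}(0)=\{0\}$, and
write $\mathscr{X}_\gamma\to\Delta$ for the pulled back family. Its total space is
normal, since it is flat over $\Delta$ with normal fibers.

We recall the definition of the symplectic monodromy. Suppose that the fibers of a
smooth proper family over a connected manifold $S$ carry K\"ahler forms $\omega_s$,
which vary smoothly and have locally constant cohomology class. By Moser's theorem
the family is a fiber bundle with structure group ${\rm Symp}(X,\omega)$, where
$(X,\omega)$ is a reference fiber. This gives a homomorphism
$$
\pi_1(S)\to\pi_0\,{\rm Symp}(X,\omega),
$$
which is compatible with pull-back. The K\"ahler forms in a given class make up a
convex set, so up to isomorphism the bundle depends only on the classes $[\omega_s]$.

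\begin{proposition}\label{trivial}
The family $\mathscr{X}_\gamma^\times\to\Delta^\times$ has trivial symplectic monodromy
for every K\"ahler class.
\end{proposition}

\begin{proof}
By (c), a K\"ahler class on one smooth fiber is a positive real combination of
relatively ample classes on $\mathscr{X}$. So it is represented by a smooth family of
K\"ahler forms over the whole of $B^\times$, with constant cohomology class. The
monodromy over $\Delta^\times$ therefore factors through $\pi_1(B^\times)$. This group
is trivial because $\dim B\ge2$.
\end{proof}

The next step turns a filling in our weak sense into a birational model.

\begin{lemma}\label{isom}
Suppose that $\mathscr{X}_\gamma^\times$ has a smooth filling $\mathscr{Y}$. After a
finite base change and shrinking $\Delta$, there are embeddings of
$\mathscr{X}_\gamma$ and $\mathscr{Y}$ in $\mathbb{P}^N\times\Delta$ and a holomorphic
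matrix $g(s)$, invertible for $s\ne0$, such that
$g(s)\mathscr{Y}_s=\mathscr{X}_{\gamma(s)}$ for all $s\ne0$.
\end{lemma}

\begin{proof}
Hodge numbers are constant near a K\"ahler fiber, so $h^{0,2}(\mathscr{Y}_0)=0$. Hence
$\mathscr{Y}_0$ is projective, and after shrinking $\Delta$ an ample line bundle on it
extends to a relatively ample line bundle $L'$ on $\mathscr{Y}$. We pass to a
relatively compact smaller disk.

A line bundle on a Calabi-Yau manifold is determined by its first Chern class. So by
(c), for each $s\ne0$ some power of $L'|_{\mathscr{Y}_s}$ corresponds to the restriction
to $\mathscr{X}_{\gamma(s)}$ of a positive integer combination $L$ of the $H_i$. There
are countably many choices of the power and of $L$, so one choice works for
uncountably many $s$. By (c) again, $L$ is ample on all fibers, including
$\mathscr{X}_0$. Taking a high common power we embed both families in
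$\mathbb{P}^N\times\Delta$, fiberwise by complete linear systems. We obtain holomorphic
maps $\alpha,\beta$ from $\Delta$ to one Hilbert scheme ${\rm Hilb}$, classifying
$\mathscr{X}_\gamma$ and $\mathscr{Y}$. For uncountably many $s$ the points $\alpha(s)$
and $\beta(s)$ lie in the same orbit of ${\rm PGL}_{N+1}$.

Let $\mathbb{P}$ be the projective space of $(N+1)\times(N+1)$ matrices. Take the
Zariski closure in ${\rm Hilb}^2\times\mathbb{P}$ of the set of triples $(a,b,g)$ with
$g$ invertible and $gb=a$. Its preimage under $(\alpha,\beta)$ is a closed analytic
subset $I\subset\Delta\times\mathbb{P}$. It has at most countably many irreducible
components. So there is a component $I'$ which is contained neither in a fiber over
$\Delta$ nor in $\{\det g=0\}$. Being proper over $\Delta$, it contains a point over $0$.
Choose a holomorphic arc in $I'$ through this point on which $s\det g$ does not vanish
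identically. The first coordinate of the arc is the required base change and the
second gives $g$.
\end{proof}

We conclude by the argument of Matsusaka and Mumford \cite{mm}. It only needs one of
the two central fibers to be smooth.

\begin{proposition}\label{nofill}
The family $\mathscr{X}_\gamma^\times\to\Delta^\times$ has no smooth filling.
\end{proposition}

\begin{proof}
Suppose that $\mathscr{Y}$ is one. A finite base change only replaces $\gamma$ by another
germ, so we may assume that we are in the situation of Lemma \ref{isom}. The matrix $g$
defines a bimeromorphic map $\phi:\mathscr{Y}\dashrightarrow\mathscr{X}_\gamma$, which is
an isomorphism over $\Delta^\times$. Resolve it by blow-ups with smooth centers over $0$.
We get morphisms $q:\mathscr{W}\to\mathscr{Y}$ and $p:\mathscr{W}\to\mathscr{X}_\gamma$.
All components of $\mathscr{W}_0$ are ruled, except possibly the proper transform
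$Y'$ of $\mathscr{Y}_0$.

Since $\mathscr{X}_\gamma$ is normal, exactly one component of $\mathscr{W}_0$ dominates
$\mathscr{X}_0$, and it does so birationally. By (b) this component carries a non-zero
holomorphic $n$-form, so it is not ruled. It must be $Y'$. Hence $p$ and $q$ have the same
exceptional divisors, and $\phi$ is an isomorphism in codimension one.

Let $L$ and $L'$ now denote $\mathscr{O}(1)$ on $\mathscr{X}_\gamma$ and on $\mathscr{Y}$.
The matrix $g$ identifies them up to a divisor supported on the central fiber. The central
fiber is irreducible, reduced and principal. So $L$ and $L'$ are isomorphic on the
complements of subsets of codimension at least two. By normality their graded algebras of
relative sections are isomorphic. Both bundles are relatively ample, so
$\mathscr{X}_\gamma\cong\mathscr{Y}$ over $\Delta$. But $\mathscr{X}_0$ is singular and
$\mathscr{Y}_0$ is smooth, a contradiction.
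\end{proof}

\begin{proof} (of Theorems \ref{main} and \ref{purity}.)
By Propositions \ref{low} and \ref{high} there is an admissible family for every $n\ge4$.
Theorem \ref{purity} then follows from Proposition \ref{nofill}. For Theorem \ref{main}
take $\mathscr{X}_\gamma$ for any non-constant germ $\gamma$. Part (1) is Proposition
\ref{trivial}. Part (2) is Proposition \ref{nofill}, applied to the germs $\gamma(s^m)$.
\end{proof}

\begin{remark}
The conclusion is the same if in the definition of a filling we only ask that
$\mathscr{Y}_s$ be birational to $\mathscr{X}_s$ and have nef canonical bundle. Indeed, let
$Y$ be a projective manifold with $K_Y$ nef which is birational to $\mathscr{X}_t$,
$t\ne0$. The birational map is an isomorphism in codimension one \cite[Theorem 3.52]{km}.
So it sends the ample cone of $Y$ to an open cone of movable classes. These classes are
ample. For $n=4,5$ this is clear. For $n\ge6$, each of the three families of curves in \S4
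covers a divisor, so a movable class has non-negative coefficients in $H,h,M$, and by
openness the coefficients are positive. Hence $Y\cong\mathscr{X}_t$.
\end{remark}

\section{Vanishing Cycles}

In this section $n\in\{4,5\}$ and $\mathscr{X}\to B$ is the family of \S3. We fix a
generator $\Omega$ of $K_{\mathscr{X}/B}$ and a Hermitian norm on $\Lambda^2V$. We also fix
a small $R>0$, so that each of the two singular points has a neighborhood in $\mathscr{X}$
identified with $\{x\in\widehat G:|x|<2R\}$. Let $U\subset\mathscr{X}$ be the union of the
two subsets $\{|x|<R\}$, and put $U_t=U\cap\mathscr{X}_t$.

\begin{lemma}\label{milnor}
For small $t\ne0$ the manifolds $W_t\cap\{|x|\le R\}$ form a locally trivial fibration.
Their $n$-th Betti number is $1$ if $n=4$ and $0$ if $n=5$.
\end{lemma}

\begin{proof}
The cone $W_0$ is transverse to all spheres about the origin. So by Lemma
\ref{submersion} the map $(\eta,|x|)$ is a submersion along $W_0\setminus\{0\}$. By
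compactness and homogeneity there is $\delta>0$ such that it is a submersion on
$\{x\ne0,\ |\eta(x)|\le\delta|x|\}$. Let $0<|t|<\delta R$. The first claim follows from
Ehresmann's theorem. Moreover $|x|$ has no critical point on $W_t$ with $|x|\ge R$, so
$W_t\cap\{|x|\le R\}$ is a deformation retract of $W_t=\mathscr{P}_t\setminus F$.

We next recall the Betti numbers of the sections $G_j$. Counting the fixed points of a
torus gives the Euler numbers $\chi(G)=10$ and $\chi(G_1)=8$. For $j=0,1$ there is a pencil
of hyperplane sections of $G_j$ with smooth base locus and no singular member. Thus
$\chi(G_j)+\chi(G_{j+2})=2\chi(G_{j+1})$, which gives $\chi(G_2)=6$ and $\chi(G_3)=4$. The
even Betti numbers of $G$ are $1,1,2,2,2,1,1$. By the Lefschetz theorem all odd Betti
numbers of the $G_j$ vanish, and the even ones are
$$
G_1:\ 1,1,2,2,1,1;\qquad G_2:\ 1,1,2,1,1;\qquad G_3:\ 1,1,1,1.
$$
We have $\mathscr{P}_t=G_{k-1}$ and $F=G_k$. Since $W_t$ is affine of dimension $n$, the
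Gysin sequence with rational coefficients reads
$$
H^{n-2}(F)\to H^n(\mathscr{P}_t)\to H^n(W_t)\to H^{n-1}(F)\to H^{n+1}(\mathscr{P}_t)\to0.
$$
For $n=4$ the first map is an injection $\mathbb{Q}\to\mathbb{Q}^2$ and $H^3(F)=0$. For
$n=5$ we have $H^5(\mathscr{P}_t)=0$, and the last map is a surjection
$\mathbb{Q}^2\to\mathbb{Q}^2$. The lemma follows.
\end{proof}

\begin{lemma}\label{period}
There is a non-constant germ $\gamma$ such that, for all small $s\ne0$, the integral of
$\Omega$ over every $n$-cycle in $U_{\gamma(s)}$ is zero.
\end{lemma}

\begin{proof}
For $n=5$ any germ will do, by Lemma \ref{milnor}. Let $n=4$. The covering involution
exchanges the two parts of $U_t$ and changes the sign of $\Omega$, so it is enough to treat
one part. Its fourth rational homology forms a local system of rank one on a punctured ball
in $\mathbb{C}^3$. This has a flat generator $c_t$. The period
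$$
\varpi(t)=\int_{c_t}\Omega
$$
is holomorphic, and it extends over $t=0$ by Hartogs' theorem.

Since $K_G=\mathscr{O}(-5)$, the canonical bundle of $\widehat G$ has a generator $\Theta$
which is homogeneous of degree five. The relative form
$\Omega'=\Theta/(d\eta_1\wedge d\eta_2\wedge d\eta_3)$ is homogeneous of degree two, and
$\Omega=u\,\Omega'$ with $u$ holomorphic. Fix a small $t\ne0$. For $0<\lambda\le1$ the
rescaled cycle $\lambda c_t$ represents $c_{\lambda t}$, so
$$
\varpi(\lambda t)=\lambda^2\int_{c_t}u(\lambda x)\,\Omega'.
$$
Hence $\varpi(0)=0$. The zero set of $\varpi$ then has dimension at least two at the
origin, and we choose $\gamma$ inside it.
\end{proof}

We need the following theorem of Rong and Zhang \cite[Theorem 1.4]{rz}. Consider a
polarized smoothing over $\Delta$, with trivial relative canonical bundle, of a Calabi-Yau
variety with Gorenstein canonical singularities. Then as $s\to0$ the Ricci flat metrics in
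the class of the polarization converge to a K\"ahler metric on the regular part of the
central fiber. The convergence is $C^\infty$ on compact subsets, with respect to a smooth
trivialization of the family near them.

\begin{proof} (of Theorem \ref{gap}.)
Take $\gamma$ from Lemma \ref{period}. By \S5 the family $\mathscr{X}_\gamma$ satisfies
Theorem \ref{main}. Let $\Lambda\ne0$ be a special Lagrangian integral cycle in
$\mathscr{X}_{\gamma(s)}$, with $s\ne0$ small. Its volume is a positive multiple of
$|\int_\Lambda\Omega|$, so this period is not zero. By Lemma \ref{period} the support of
$\Lambda$ contains a point $y\notin U$.

By the convergence just quoted, the Ricci flat metrics have bounded curvature and
injectivity radius bounded below on a neighborhood of fixed size of
$\mathscr{X}_{\gamma(s)}\setminus U$, uniformly in $s$. The cycle $\Lambda$ is calibrated
and integral. So it is stationary and has density at least one at $y$. The monotonicity
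formula (see \cite{simon}), applied to a ball of fixed radius about $y$, gives
${\rm Vol}(\Lambda)\ge\varepsilon$ with $\varepsilon>0$ independent of $s$ and $\Lambda$.
\end{proof}

\section{Remarks on the Examples}

The central fibers have Gorenstein canonical singularities. By \cite{wang1} and
\cite[Theorem 1.1]{wang2} they lie at finite Weil-Petersson distance. In the terminology
of \cite[\S6]{wang2} they are essential incomplete boundary points of the moduli space.

It is important that $W_0$ is not a complete intersection. The discriminant of an isolated
complete intersection singularity is a hypersurface in its versal base \cite{looijenga}, so
such a singularity cannot occur on an isolated singular fiber over a base of dimension at
least two. The cone over the twisted cubic does have a two-parameter deformation with one
singular fiber \cite{pinkham}. However, it is not Gorenstein, and that deformation has a
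simultaneous resolution.

Finally, two cases are not covered by our results. The construction needs $k\le3$, so it
gives nothing for threefolds. Also the proof of Proposition \ref{nofill} uses an ample line
bundle on $\mathscr{Y}_0$, and we do not know whether our families admit fillings by smooth
non-K\"ahler manifolds.

\end{document}
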